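\documentclass[12pt,reqno]{amsart}

\usepackage[left=3.2cm,right=3.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{example*}{Example}

\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\Fqsq}{\mathbb{F}_{q^2}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\zetahat}{\widehat{\zeta}}
\newcommand{\qbinom}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\AG}{\mathbf{AG}}
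\newcommand{\Br}{\mathbf{Br}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}

\title[Quadratic orders and an exchange of ranks]{Bressoud sums for inert quadratic orders by an exchange of ranks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\sloppy

\begin{abstract}
	We give a short proof of the theorem of Chern and Huang that expresses the finitized Coh zeta function of the inert quadratic order $\Fq[[T]]+T^m\Fqsq[[T]]$ as an $m$-fold Bressoud sum. Counting pairings between two free modules from either side yields a symmetry in their ranks. For a quadratic order, this symmetry forces the passage from $m-1$ to $m$ to be one step of the Bailey chain. No Hall polynomials or $q$-hypergeometric transformations occur, and the only summation used is the finite $q$-binomial theorem. The same argument covers the ramified and split orders, over any discrete valuation ring with finite residue field, and it also counts submodules by their number of generators.
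\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The enumeration of finite-index submodules of a free module belongs both to arithmetic and to geometry. It defines Solomon's zeta functions of orders \cite{Sol77}, and over the local ring of a curve it gives the point counts of punctual Quot schemes. At a smooth point, the generating function is a finite product. At a singular point, it can be a multiple Rogers--Ramanujan type sum, as Huang and Jiang \cite{HJ23} found. The purpose of this paper is to give a simple reason why such sums appear for quadratic orders.

Let $R$ be a commutative ring and $M$ an $R$-module. We write $L\subseteq_R M$ when $L$ is an $R$-submodule of finite index in $M$. The \emph{Quot zeta function} of $M$ and the \emph{finitized rank-$n$ Coh zeta function} of $R$ are
\begin{equation}\label{eq:zeta-def}
	\zeta_M^R(s):=\sum_{L\subseteq_R M}\abs{M/L}^{-s}
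	\qquad\text{and}\qquad
	\zetahat_{R,n}(s):=\zeta^R_{R^n}(s+n).
\end{equation}
As $n\to\infty$, the latter tends coefficient-wise to the \emph{Coh zeta function}, which counts finite $R$-modules $Q$ with weight $\abs{Q}^{-s}/\abs{\Aut_R(Q)}$; see \cite{HJ23,Hua25}.

Fix a finite field $\Fq$, and put
\begin{equation*}
	t:=q^{-s},\qquad z:=q^{-1},\qquad [M:L]:=\log_q\abs{M/L}.
\end{equation*}
For $m\ge 1$, the \emph{ramified}, \emph{split}, and \emph{inert} quadratic orders are, respectively,
\begin{align*}
	R_{2,2m+1}&:=\Fq[[T^2,T^{2m+1}]],\\
	R_{2,2m}&:=\Fq[[X,Y]]/(Y(Y-X^m)),\\
	R'_{2,2m}&:=\Fq[[T]]+T^m\Fqsq[[T]].
\end{align*}
We use the notation
\begin{equation*}
	(a;z)_n:=\prod_{j=0}^{n-1}(1-az^j),\qquad \qbinom{n}{r}_z:=\frac{(z;z)_n}{(z;z)_r(z;z)_{n-r}},
\end{equation*}
and likewise in other bases, with $\qbinom{n}{r}_z:=0$ for $r>n$. With $n_{m+1}:=n$, the $t$-deformed finite versions of the sums of Andrews--Gordon \cite{And74} and Bressoud \cite{Bre80} are
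\begin{align}
	\AG_n^{(2m+3)}(t,z)&:=\sum_{n_1,\ldots,n_m\ge 0}\ \prod_{i=1}^m t^{2n_i}z^{n_i^2}\qbinom{n_{i+1}}{n_i}_z,\label{eq:AG}\\
	\Br_n^{(2m+2)}(t,z)&:=\sum_{n_1,\ldots,n_m\ge 0}\frac{1}{(-tz;z)_{n_1}}\prod_{i=1}^m t^{2n_i}z^{n_i^2}\qbinom{n_{i+1}}{n_i}_z.\label{eq:Br}
\end{align}
These agree with the sums in \cite{CH25}, because the nonzero terms have $n_1\le\cdots\le n_m\le n$ and
\begin{equation*}
	\prod_{i=1}^m\qbinom{n_{i+1}}{n_i}_z=\frac{(z;z)_n}{(z;z)_{n-n_m}(z;z)_{n_m-n_{m-1}}\cdots(z;z)_{n_2-n_1}(z;z)_{n_1}}.
\end{equation*}

The first two families were treated by Huang and Jiang \cite{HJ23}. In the split case they obtained a $2m$-fold sum, which Chern \cite{Che24} reduced to the form below.

\begin{theorem}[cf.~\cite{HJ23} and \cite{Che24}]\label{thm:ram-split}
	For all $m\ge 1$ and $n\ge 0$,
	\begin{equation}
		\zetahat_{R_{2,2m+1},n}(s)=\frac{\AG_n^{(2m+3)}(t,z)}{(tz;z)_n},\qquad
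		\zetahat_{R_{2,2m},n}(s)=\frac{\Br_n^{(2m+2)}(-t,z)}{(tz;z)_n}.
	\end{equation}
\end{theorem}

Our main concern is the inert counterpart, conjectured by Huang \cite{Hua25} and proved by Chern and Huang \cite{CH25}.

\begin{theorem}[{\cite[Theorem~1.2]{CH25}}]\label{thm:main}
	For all $m\ge 1$ and $n\ge 0$,
	\begin{equation}\label{eq:main}
		\zetahat_{R'_{2,2m},n}(s)=\frac{1}{(tq^{-1};q^{-1})_n}\,\Br_n^{(2m+2)}(t,q^{-1}).
	\end{equation}
\end{theorem}

The proof in \cite{CH25}, which is the only one we know of, has two stages. The first combines a general lattice-counting formula from \cite{HJ23} with Hall polynomials and a count of flags of co-totally-real submodules, and it produces a $2m$-fold sum. The second inserts an extra parameter into that sum and shows, by a long series of ${}_2\phi_1$ and ${}_3\phi_2$ transformations, that the value does not depend on it.

We shall prove Theorem~\ref{thm:main} without either stage. Let $(R,\fm)$ be a Noetherian local ring with residue field $\Fq$, and let
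\begin{equation*}
	\mu(L):=\dim_{\Fq}L/\fm L
\end{equation*}
be the minimal number of generators of a finitely generated $R$-module $L$. Suppose that $R$ has a non-maximal prime $\fp$. Every $L\subseteq_R R^n$ then satisfies $L_\fp=R_\fp^n$, and hence $\mu(L)\ge n$. We may therefore define
\begin{equation}\label{eq:D-def}
	\cD_{R,n}(y):=(tz;z)_n\sum_{L\subseteq_R R^n}(tz^n)^{[R^n:L]}\,(ty;q)_{\mu(L)-n}\ \in\Q[y][[t]].
\end{equation}
At $y=0$, this is $(tz;z)_n\,\zetahat_{R,n}(s)$. Our key observation is that the variable $y$ stands for a second \emph{rank}, which can be exchanged with the first.

\begin{theorem}\label{thm:exchange}
	Let $R$ be a Noetherian local ring of positive dimension with residue field $\Fq$. For all $n,k\ge 0$,
	\begin{equation}\label{eq:exchange}
		\cD_{R,n}(z^k)=\cD_{R,k}(z^n).
	\end{equation}
\end{theorem}

Up to a common factor, both sides count pairings between $R^n$ and $R^k$. When $R$ is a quadratic order, $\cD_{R,n}(y)$ has degree at most $n$ in $y$, and its coefficient of $y^n$ is a monomial multiple of $(tz;z)_n\,\zetahat_{S,n}(s)$, where $S$ is the next larger order. Theorem~\ref{thm:exchange} expresses $n$ of its values through smaller ranks, so the polynomial is determined. Setting $y=0$ gives exactly the recursion in $m$ that builds \eqref{eq:AG} and \eqref{eq:Br}. The type of the order enters only at $m=0$, so Theorem~\ref{thm:ram-split} is proved at the same time.

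Several ingredients have precedents. M\"obius inversion on submodules, in the form of Lemma~\ref{lem:moebius}, is Solomon's method \cite{Sol77}. It was applied to quadratic orders by Huang \cite{Hua25} and to general orders by Lynch \cite{Lyn26}. Weighting by the number of generators is an idea of Oblomkov and Shende \cite{OS12} in rank one, and for the cusp $R_{2,3}$, Huang and Jiang \cite{HJ26} count submodules of any rank by isomorphism type. The rank-one zeta functions of quadratic orders were found by Saikia \cite{Sai88}, and Espinosa \cite{Esp24} computes them by a recursion along the chain of orders. In higher rank, following work on torus knot singularities \cite{HJO26}, Oblomkov \cite{Obl26} uses orbital integrals to obtain a recursion along blow-ups. It determines the value at $s=0$ for plane branches with normalization $\Fq[[T]]$, a class that does not contain the inert orders. We have not seen Theorem~\ref{thm:exchange} in the literature. No result of these papers is assumed below.

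\subsection*{Plan of the paper}

Section~\ref{sec:prelim} contains two elementary lemmas. In Section~\ref{sec:computation}, we deduce Theorems~\ref{thm:ram-split} and~\ref{thm:main} from Theorem~\ref{thm:exchange}, which is proved in Section~\ref{sec:exchange}. Section~\ref{sec:refinement} records a refinement that comes out of the same computation.

\section{Preliminaries}\label{sec:prelim}

\subsection{Submodules and their generators}

Let $(R,\fm)$ be a Noetherian local ring with residue field $\Fq$, and let $M$ be a finitely generated $R$-module. A submodule $L$ with $[M:L]=d$ contains $\fm^dM$, which has finite index in $M$. There are thus finitely many such $L$ for each $d$. All our sums over submodules, including \eqref{eq:D-def}, are therefore well-defined formal power series and may be rearranged freely.

We need the \emph{finite $q$-binomial theorem} \cite[Theorem~3.3]{And98}:
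\begin{equation}\label{eq:q-binomial}
	\sum_{j=0}^d(-1)^jq^{\binom j2}\qbinom dj_q w^j=(w;q)_d.
\end{equation}
Recall also that $\qbinom dj_q$ is the number of subspaces of $\Fq^d$ of dimension $j$, and equally of codimension $j$.

\begin{lemma}\label{lem:moebius}
	In $\Z[[w]]$, we have
	\begin{equation}\label{eq:moebius}
		\sum_{L\subseteq_R M}w^{[M:L]}\,(w;q)_{\mu(L)}=1.
	\end{equation}
\end{lemma}

\begin{proof}
	Consider all pairs $N\subseteq_R L\subseteq_R M$ with $\fm L\subseteq N$. Give such a pair the weight $(-1)^jq^{\binom j2}w^{[M:N]}$, where $j=[L:N]$. We sum the weights in two ways.

	For fixed $L$, the choices of $N$ correspond to the subspaces of $L/\fm L$, and $j$ is the codimension. By \eqref{eq:q-binomial}, their total weight is $w^{[M:L]}(w;q)_{\mu(L)}$.

	For fixed $N$, the choices of $L$ correspond to the subspaces of the socle $\{v\in M/N:\fm v=0\}$, and $j$ is the dimension. By \eqref{eq:q-binomial}, their total weight is $w^{[M:N]}(1;q)_d$, where $d$ is the dimension of the socle. This vanishes when $d>0$. A nonzero finite module has a nonzero socle, so only $N=M$ remains, and it contributes $1$.
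\end{proof}

\begin{corollary}[cf.~\cite{Sol77}]\label{cor:dvr}
	If $R$ is a discrete valuation ring (DVR) whose residue field has $q_1$ elements, then
	\begin{equation*}
		\zetahat_{R,n}(s)=\frac{1}{(q_1^{-s-1};q_1^{-1})_n}.
	\end{equation*}
\end{corollary}

\begin{proof}
	Every $L\subseteq_R R^n$ is free of rank $n$. Lemma~\ref{lem:moebius}, with $q_1$ in place of $q$ and $w=q_1^{-s-n}$, thus reads $(q_1^{-s-n};q_1)_n\,\zetahat_{R,n}(s)=1$. Now reverse the order of the $n$ factors.
\end{proof}

\subsection{Symmetric interpolation}

The polynomial $(y;q)_r$ has degree $r$ in $y$ and leading coefficient $(-1)^rq^{\binom r2}$. For all $k,r\ge 0$, the definitions give
\begin{equation}\label{eq:node-value}
	(z^k;q)_r=\prod_{j=0}^{r-1}(1-z^{k-j})=(z;z)_r\qbinom kr_z.
\end{equation}

\begin{lemma}\label{lem:interpolation}
	For each $n\ge 0$, let $D_n(y)$ be a polynomial over $\Q[[t]]$ of degree at most $n$, and write its coefficient of $y^n$ as $(-1)^nq^{\binom n2}c_n$. If $D_n(z^k)=D_k(z^n)$ for all $n,k\ge 0$, then
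	\begin{equation}\label{eq:interpolation}
		D_n(y)=\sum_{r=0}^n\qbinom nr_z c_r\,(y;q)_r.
	\end{equation}
\end{lemma}

\begin{proof}
	Call the right-hand side $E_n(y)$. By \eqref{eq:node-value},
	\begin{equation*}
		E_n(z^k)=\sum_{r\ge 0}\qbinom nr_z\qbinom kr_z(z;z)_r\,c_r=E_k(z^n).
	\end{equation*}
	Assume inductively that $D_k=E_k$ for all $0\le k<n$. For each such $k$,
	\begin{equation*}
		D_n(z^k)=D_k(z^n)=E_k(z^n)=E_n(z^k).
	\end{equation*}
	Hence $D_n-E_n$ has $n$ distinct roots in the integral domain $\Q[[t]]$. Its degree is less than $n$, since the coefficients of $y^n$ agree. It is therefore zero.
\end{proof}

\begin{remark}
	This is Newton interpolation at the nodes $1,z,z^2,\ldots$. The link between an evaluation symmetry and a diagonal expansion is familiar from Okounkov's binomial formula for Macdonald polynomials \cite{Oko97}. Expansions of a similar shape occur in Habiro's work on colored Jones polynomials \cite{Hab08}.
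\end{remark}

\section{Computation of the finitized Coh zeta function}\label{sec:computation}

\subsection{The chain of quadratic orders}\label{subsec:chain}

Let $V$ be a DVR with uniformizer $\pi$ and residue field $\Fq$. Let $R_0$ be a $V$-algebra that is free of rank $2$ as a $V$-module and is of one of the following three kinds, labeled by
\begin{equation*}
	\epsilon:=\begin{cases}
		-1, & \text{if $R_0$ is a DVR with residue field $\Fqsq$},\\
		0, & \text{if $R_0$ is a DVR with residue field $\Fq$},\\
		1, & \text{if $R_0=V\times V$}.
	\end{cases}
\end{equation*}
For $m\ge 0$, put $R_m:=V+\pi^mR_0$. The choice $V=\Fq[[T]]$, $R_0=\Fqsq[[T]]$ gives $R'_{2,2m}$. The choice $V=\Fq[[T^2]]$, $R_0=\Fq[[T]]$ gives $R_{2,2m+1}$. The choice $V=\Fq[[X]]$, $R_0=V\times V$ gives $R_{2,2m}$, with $Y=(X^m,0)$.

Since $1\notin\pi R_0$, we can write $R_0=V\oplus V\theta$ for some $\theta$, and then $R_m=V\oplus V\pi^m\theta$. For $m\ge 1$, the set
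\begin{equation}\label{eq:max-ideal}
	\fm:=\pi R_{m-1}=V\pi\oplus V\pi^m\theta
\end{equation}
is an ideal of $R_m$ with quotient $\Fq$. Every maximal ideal of the finite $V$-algebra $R_m$ contains $\pi$, and it then contains $\fm$ because $\fm^2=\pi\fm$. So $(R_m,\fm)$ is a one-dimensional Noetherian local ring with residue field $\Fq$, to which Theorem~\ref{thm:exchange} applies.

The series to be computed is
\begin{equation}\label{eq:F-def}
	F_m(n):=(tz;z)_n\,\zetahat_{R_m,n}(s)=(tz;z)_n\sum_{L\subseteq_{R_m}R_m^n}(tz^n)^{[R_m^n:L]}.
\end{equation}
By Corollary~\ref{cor:dvr}, $\zetahat_{R_0,n}(s)$ equals $1/(t^2z^2;z^2)_n$ if $\epsilon=-1$, and $1/(tz;z)_n$ if $\epsilon=0$. If $\epsilon=1$, it equals $1/(tz;z)_n^2$, since a submodule of $R_0^n$ is then a pair of submodules of $V^n$. In all three cases,
\begin{equation}\label{eq:initial}
	F_0(n)=\frac{1}{(\epsilon tz;z)_n}.
\end{equation}

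\subsection{Submodules with the most generators}

In this subsection, fix $m\ge 1$ and write $R=R_m$ and $S=R_{m-1}$, so that $\fm=\pi S$.

\begin{lemma}\label{lem:most-generators}
	Every $L\subseteq_R R^n$ satisfies $\mu(L)\le 2n$. The map $N\mapsto\pi N$ is a bijection from $\{N\subseteq_S S^n\}$ onto $\{L\subseteq_R R^n:\mu(L)=2n\}$, and
	\begin{equation}\label{eq:index}
		[R^n:\pi N]=n+[S^n:N].
	\end{equation}
\end{lemma}

\begin{proof}
	As a $V$-module, $L$ is free of rank $2n$. Inside $S^n$ we have $\pi L\subseteq\pi SL=\fm L$. Hence $\mu(L)\le\dim_{\Fq}L/\pi L=2n$, with equality if and only if $SL=L$.

	Suppose that $SL=L$. Each coordinate projection of $L$ is then an ideal of $R$ stable under $S$. It cannot contain $1$, since $S\not\subseteq R$, so it lies in $\fm=\pi S$. Thus $L=\pi N$ for a unique $N\subseteq_S S^n$. Conversely, for $N\subseteq_S S^n$, the module $\pi N$ is stable under $S$ and lies in $\pi S^n=\fm R^n$. Since $[R^n:\fm R^n]=n$, its index in $R^n$ is given by \eqref{eq:index}.
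\end{proof}

\begin{proposition}\label{prop:top}
	The series $\cD_{R,n}(y)$ is a polynomial in $y$ over $\Q[[t]]$ of degree at most $n$. Its constant term is $F_m(n)$, and its coefficient of $y^n$ is
	\begin{equation*}
		(-1)^nq^{\binom n2}\,t^{2n}z^{n^2}F_{m-1}(n).
	\end{equation*}
\end{proposition}

\begin{proof}
	The constant term is read off from \eqref{eq:D-def} and \eqref{eq:F-def}. The summand of \eqref{eq:D-def} indexed by $L$ has degree $\mu(L)-n$ in $y$. By Lemma~\ref{lem:most-generators}, this degree is at most $n$, and it equals $n$ exactly when $L=\pi N$ with $N\subseteq_S S^n$. The coefficient of $y^n$ is therefore
	\begin{equation*}
		(-t)^nq^{\binom n2}\,(tz;z)_n\sum_{N\subseteq_S S^n}(tz^n)^{n+[S^n:N]}
		=(-t)^nq^{\binom n2}\,(tz^n)^n\,F_{m-1}(n).\qedhere
	\end{equation*}
\end{proof}

\subsection{Proof of Theorems~\ref{thm:ram-split} and~\ref{thm:main}}

We now use Theorem~\ref{thm:exchange}, whose proof in Section~\ref{sec:exchange} depends only on Lemma~\ref{lem:moebius}. Let $m\ge 1$. By that theorem and Proposition~\ref{prop:top}, the polynomials $\cD_{R_m,n}(y)$ satisfy the hypotheses of Lemma~\ref{lem:interpolation} with $c_n=t^{2n}z^{n^2}F_{m-1}(n)$. Hence
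\begin{equation}\label{eq:D-rec}
	\cD_{R_m,n}(y)=\sum_{r=0}^n t^{2r}z^{r^2}\qbinom nr_z(y;q)_r\,F_{m-1}(r).
\end{equation}
At $y=0$, this becomes
\begin{equation}\label{eq:F-rec}
	F_m(n)=\sum_{r=0}^n t^{2r}z^{r^2}\qbinom nr_z F_{m-1}(r).
\end{equation}
Applying \eqref{eq:F-rec} $m$ times and then \eqref{eq:initial}, we obtain, with $n_{m+1}:=n$,
\begin{equation}\label{eq:uniform}
	\zetahat_{R_m,n}(s)=\frac{1}{(tz;z)_n}\sum_{n_1,\ldots,n_m\ge 0}\frac{1}{(\epsilon tz;z)_{n_1}}\prod_{i=1}^m t^{2n_i}z^{n_i^2}\qbinom{n_{i+1}}{n_i}_z.
\end{equation}
For $\epsilon=-1$, the sum is $\Br_n^{(2m+2)}(t,z)$, which proves Theorem~\ref{thm:main}. For $\epsilon=0$ and $\epsilon=1$, it is $\AG_n^{(2m+3)}(t,z)$ and $\Br_n^{(2m+2)}(-t,z)$, respectively, which proves Theorem~\ref{thm:ram-split}. \qed

\section{The rank behind ``$y$''}\label{sec:exchange}

It remains to prove Theorem~\ref{thm:exchange}. Let $R$ be any ring as in its statement, and fix $n,k\ge 0$.

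\subsection{Pairings}

\begin{definition}
	A \emph{pairing} is a biadditive map $\beta\colon R^n\times R^k\to\Q/\Z$ such that $\beta(au,v)=\beta(u,av)$ for all $a\in R$, $u\in R^n$, and $v\in R^k$. Its \emph{left} and \emph{right kernels} are the $R$-submodules
	\begin{equation*}
		K_\beta:=\{u\in R^n:\beta(u,R^k)=0\},\qquad K'_\beta:=\{v\in R^k:\beta(R^n,v)=0\}.
	\end{equation*}
\end{definition}

A pairing induces injections
\begin{equation*}
	R^n/K_\beta\hookrightarrow\Hom_\Z(R^k/K'_\beta,\Q/\Z),\qquad
	R^k/K'_\beta\hookrightarrow\Hom_\Z(R^n/K_\beta,\Q/\Z).
\end{equation*}
A finite abelian group has as many homomorphisms to $\Q/\Z$ as it has elements. So if one kernel has finite index, then both do, and the indices agree. In that case we call $\beta$ \emph{finite} and set
\begin{equation*}
	\rk\beta:=[R^n:K_\beta]=[R^k:K'_\beta].
\end{equation*}

For $L\subseteq_R R^n$, the pairings with $L\subseteq K_\beta$ are the homomorphisms to $\Q/\Z$ from the finite group $(R^n/L)\otimes_R R^k\simeq(R^n/L)^k$. Consequently,
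\begin{equation}\label{eq:pairing-count}
	\#\{\beta:L\subseteq K_\beta\}=q^{k[R^n:L]}.
\end{equation}
In particular, there are finitely many pairings of each rank, and we may form
\begin{equation*}
	\cP_{n,k}(w):=\sum_{\beta\text{ finite}}w^{\rk\beta}\in\Z[[w]].
\end{equation*}
Swapping the two arguments of a pairing preserves its rank, so
\begin{equation}\label{eq:P-symmetric}
	\cP_{n,k}(w)=\cP_{k,n}(w).
\end{equation}

\subsection{Proof of Theorem~\ref{thm:exchange}}

For a finite pairing $\beta$, apply Lemma~\ref{lem:moebius} to $M=K_\beta$ and multiply by $w^{[R^n:K_\beta]}$. This gives
\begin{equation*}
	w^{\rk\beta}=\sum_{L\subseteq_R K_\beta}w^{[R^n:L]}\,(w;q)_{\mu(L)}.
\end{equation*}
Summing over $\beta$ and using \eqref{eq:pairing-count}, we find
\begin{equation}\label{eq:P-formula}
	\cP_{n,k}(w)=\sum_{L\subseteq_R R^n}(q^kw)^{[R^n:L]}\,(w;q)_{\mu(L)}.
\end{equation}
Now take $w=tz^{n+k}$, so that $q^kw=tz^n$. Splitting off the first $n$ factors of $(w;q)_{\mu(L)}$ gives
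\begin{equation*}
	(tz^{n+k};q)_{\mu(L)}=\frac{(tz;z)_{n+k}}{(tz;z)_k}\,(tz^k;q)_{\mu(L)-n}.
\end{equation*}
Comparing \eqref{eq:P-formula} with \eqref{eq:D-def}, we conclude that
\begin{equation*}
	\cD_{R,n}(z^k)=\frac{(tz;z)_n\,(tz;z)_k}{(tz;z)_{n+k}}\,\cP_{n,k}(tz^{n+k}).
\end{equation*}
By \eqref{eq:P-symmetric}, the right-hand side is symmetric in $n$ and $k$. \qed

\section{A refinement by generators}\label{sec:refinement}

The proof of Theorem~\ref{thm:main} used \eqref{eq:D-rec} only at $y=0$. Keeping $y$ and substituting the value of $F_{m-1}(r)$ given by \eqref{eq:initial} or \eqref{eq:uniform}, we obtain the joint distribution of the index and the number of generators.

\begin{corollary}\label{cor:refined}
	Let $R=R_m$ be as in Section~\ref{subsec:chain}, with $m\ge 1$. Then, with $n_{m+1}:=n$,
	\begin{align*}
		&\sum_{L\subseteq_R R^n}(tz^n)^{[R^n:L]}\,(ty;q)_{\mu(L)-n}\\
		&\qquad=\frac{1}{(tz;z)_n}\sum_{n_1,\ldots,n_m\ge 0}\frac{(y;q)_{n_m}}{(\epsilon tz;z)_{n_1}}\prod_{i=1}^m t^{2n_i}z^{n_i^2}\qbinom{n_{i+1}}{n_i}_z.
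	\end{align*}
\end{corollary}

Since $V$ need not contain a field, this applies equally to quadratic orders over $\Z_p$, including $p=2$.

\begin{example*}
	Take $R=R'_{2,2}$ and $n=1$, and write $x=tz$. The nonzero proper ideals of $R$ correspond to the nonzero $\Fq$-subspaces of the planes $T^jR_0/T^{j+1}R_0$ with $j\ge 1$. The whole plane gives an ideal of index $q^{2j-1}$ that needs two generators. Each of the $q+1$ lines gives a principal ideal of index $q^{2j}$. The left-hand side of Corollary~\ref{cor:refined} is thus
	\begin{equation*}
		1+\frac{x(1-qxy)+(q+1)x^2}{1-x^2}=\frac{1}{1-tz}\left(1+\frac{t^2z(1-y)}{1+tz}\right),
	\end{equation*}
	in agreement with the right-hand side.
\end{example*}

\begin{remark}
	Dividing \eqref{eq:F-rec} by $(z;z)_n$ gives
	\begin{equation*}
		\frac{F_m(n)}{(z;z)_n}=\sum_{r=0}^n\frac{(t^2)^rz^{r^2}}{(z;z)_{n-r}}\cdot\frac{F_{m-1}(r)}{(z;z)_r}.
	\end{equation*}
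	This is the standard step of the Bailey chain relative to $t^2$ in base $z$; see \cite[Chapter~3]{And86}. The three families of quadratic orders thus follow one chain from the three initial sequences \eqref{eq:initial}. Because the step involves only $t^2$, the sign change $t\mapsto -t$ between the split and inert Bressoud sums is inherited from the maximal orders.
\end{remark}

\begin{remark}
	The parameter-independence of the $2m$-fold sum in \cite[Theorem~1.3]{CH25} is a $q$-series identity of separate interest. That sum never arises in our argument, and we neither use nor reprove the identity.
\end{remark}

\end{document}
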